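\documentclass[aps,pre,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{Current fluctuations in the exclusion process with arbitrary bond rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the diffusion constant of the current in the asymmetric exclusion process on a ring whose bonds have arbitrary rates, with a common ratio of backward to forward jumps. No Bethe Ansatz is known for this model, and we use a duality instead. The expression holds for every size and filling. It involves only the stationary states for the two directions of the drive and an explicit kernel that does not depend on the bond rates. We also prove that all cumulants of the current are invariant under reversal of the drive, and that the ratio of variance to mean is bounded uniformly in the size, the filling and the rates. For dilute rings with bounded disorder we obtain the diffusion constant in closed form, with an error bound. It grows as the power $3/2$ of the number of particles, with an explicit amplitude.
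\end{abstract}
\maketitle

\section{Introduction}

The asymmetric exclusion process (ASEP) is one of the few interacting systems far from equilibrium whose fluctuations can be calculated \cite{review}. Its particles hop with a bias along a lattice and never share a site. It describes single-file transport and, through its height function, interface growth in the Kardar--Parisi--Zhang (KPZ) class.

On a ring with identical bonds, the statistics of the current are well understood. The variance was found by the matrix method \cite{DEM,DM}, and the large deviation function of the totally asymmetric process (TASEP) by the Bethe Ansatz \cite{DL}. Prolhac and Mallick \cite{PM} treated partial asymmetry with a functional form of the Bethe equations and obtained the first two cumulants at finite size. Prolhac carried this calculation to all orders \cite{P10}. Open boundaries \cite{GLMV,Laz} and finite times \cite{BL,P21} have been treated since (for a review, see \cite{P24}).

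All these results need equal rates in the bulk. One slow bond \cite{JL} or quenched disorder \cite{TB,BB} changes the behaviour of the system, and no integrable structure is known in either case. Exact results are then scarce. The diffusion constant is known for a single particle \cite{D83}, and it has been estimated for the TASEP in a random trap landscape \cite{SA}. The mean current of the disordered TASEP is unchanged when the drive is reversed \cite{TB,GS,KP}. For partial asymmetry, a uniform ratio of backward to forward rates has been identified as the condition for this symmetry of the mean current \cite{sym}.

In this work we extend the exact calculation of the diffusion constant to all rings with a uniform ratio, the rate of each bond being arbitrary. Our main result, equation~(\ref{main}), reduces this dynamical quantity to an equal-time stationary average, with no time integral and no inverse of the Markov matrix. To our knowledge, no such formula was available for interacting particles with unequal bond rates. It yields a bound on the fluctuations that is valid for all rates. For dilute rings we go on to a closed form, equation~(\ref{diluteD}), which gives the KPZ law with its exact amplitude in the presence of disorder.

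Two ingredients come from earlier work. The first is the idea of solving a Poisson equation by averaging over the stationary state of a dual process. Benoist and Quint used it for products of random matrices \cite{BQ}, and Gu and Komorowski for the periodic KPZ equation \cite{GK} (see also \cite{DGK}). Those systems are linear, so that duality is transposition. The second ingredient replaces linearity. It is a bond-by-bond duality of the $q$-Krawtchouk type \cite{CFG}, which we write as an identity in law for a deformed minimum. An identity of this form is Theorem~3.8 of Bufetov and Dordzhiev \cite{BD}. We prove the periodic version that we need.

Section~\ref{sec:problem} reduces the diffusion constant to a Poisson equation. The duality is established in section~\ref{sec:dual}, and the Poisson equation is solved in section~\ref{sec:poisson}. Section~\ref{sec:formulae} contains the exact formulae and section~\ref{sec:dilute} treats dilute rings. The estimates for the dilute case are proved in two appendices.

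\section{Current fluctuations and the Poisson equation}
\label{sec:problem}

\subsection{The exclusion process with bond-dependent rates}

The ring has $L$ sites and $N$ particles, with $1\le N\le L-1$. The occupation numbers are $\eta_i\in\{0,1\}$, and bond $i$ joins sites $i$ and $i+1$. Across this bond, the exchange $10\to01$ has rate $p_i>0$ and the exchange $01\to10$ has rate $xp_i$. We take $0\le x<1$, with the convention $0^0=1$. The unique stationary state is called $\pi$, and $\langle\cdot\rangle$ is the average over $\pi$.

In the \emph{reversed process} the two rates of every bond are interchanged, and the current is counted positively to the left. Its quantities carry a tilde. It is not, in general, the time reversal of the original process. Under the exchange of particles and holes, $\tilde\pi$ becomes the stationary state of the original ring with $L-N$ particles. For a single defect bond, $\tilde\pi$ is the mirror image of $\pi$.

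Let $\alpha$ and $\beta$ denote binary words of length $L-2$ with $N-1$ ones. We write $\pi_i(10\alpha)$ for the probability of the configuration that reads $1,0,\alpha_1,\dots,\alpha_{L-2}$ from site $i$ onwards. The stationary probability currents across bond $i$ are
\begin{equation}
I_i(\alpha)=p_i\big[\pi_i(10\alpha)-x\,\pi_i(01\alpha)\big],\qquad
\tilde I_i(\beta)=p_i\big[\tilde\pi_i(01\beta)-x\,\tilde\pi_i(10\beta)\big].
\label{defI}
\end{equation}
Their sums over $\alpha$ and $\beta$ are the mean currents $J$ and $\tilde J$ through any one bond.

\subsection{Heights and the generating function}

A height is an integer sequence $h=(h_i)_{i\in\mathbb Z}$ with $h_{i-1}-h_i=\eta_i$, where $\eta$ is extended periodically. A forward jump across bond $i$ raises $h_i$ and its periodic images by one, and a backward jump lowers them. We call $h^i$ the height after the jump. The generator is $\cL=\sum_{i=1}^Lp_i\cL_i$, where
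\begin{equation}
\cL_if(h)=\big[\eta_i(1-\eta_{i+1})+x(1-\eta_i)\eta_{i+1}\big]\big[f(h^i)-f(h)\big].
\end{equation}
The operators $\tilde\cL_i$ and $\tilde\cL$ are obtained by interchanging the coefficients $1$ and $x$.

The integrated current through bond $0$ is $Q_t=h_0(t)-h_0(0)$. Its cumulants are generated by
\begin{equation}
E(\gamma)=\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{\gamma Q_t}=J\gamma+\frac D2\gamma^2+\cdots .
\end{equation}
On functions with $f(h+1)=e^\gamma f(h)$, the generator acts as a finite irreducible matrix $M(\gamma)$. Its Perron--Frobenius eigenvalue is $E(\gamma)$, which is therefore real analytic. The diffusion constant of the total displacement of the particles is $\Delta=L^2D$.

\subsection{Long time limit and the Poisson equation}

We say that $f$ has \emph{weight} $c$ if $f(h+1)=f(h)+c$, that is, if $f-ch_0$ depends only on $\eta$. We set $\Gamma f=\cL(f^2)-2f\cL f$. This is the sum, over the possible jumps, of the rate times the squared increment of $f$. If $f$ has weight $c$, then $\cL f$ and $\Gamma f$ depend only on $\eta$, and stationarity gives
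\begin{equation}
\langle\cL f\rangle=cJ,\qquad\text{and}\qquad
\langle\Gamma f\rangle=-2\langle f\cL f\rangle\quad\text{when }c=0 .
\label{stat}
\end{equation}

Suppose that $\Phi$ has weight $1$ and solves the Poisson equation
\begin{equation}
\cL\Phi=J .
\label{poisson}
\end{equation}
Then $\Phi(h(t))-\Phi(h(0))-Jt$ is a martingale, with variance $t\langle\Gamma\Phi\rangle$ in the stationary state. It differs from $Q_t-Jt$ by a bounded amount. Hence
\begin{equation}
D=\langle\Gamma\Phi\rangle .
\label{DGamma}
\end{equation}

\subsection{Restatement of the problem}

When $p_i=p$ for all $i$, the stationary state is uniform, and the results of \cite{DM,PM} read
\begin{equation}
J=p(1-x)\frac{N(L-N)}{L(L-1)},\qquad
\Delta=\frac{2p(1-x)L}{(L-1)\binom LN^2}\sum_{k=1}^Nk^2\,\frac{1+x^k}{1-x^k}\binom L{N+k}\binom L{N-k}.
\label{hom}
\end{equation}
To go beyond this case we must solve (\ref{poisson}), a system of $\binom LN$ linear equations with $L$ free rates. We shall show that one explicit linear map, the same for all $p_1,\dots,p_L$, sends $\tilde\pi$ to the solution.

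\section{The duality relation}
\label{sec:dual}

\subsection{A deformed minimum}

Let $h$ and $g$ be two heights with $N$ particles each and occupation numbers $\eta$ and $\xi$. The difference $m=h-g$ is periodic. We call site $l$ a \emph{rise} if $m_l=m_{l-1}+1$, that is, if $\eta_l=0$ and $\xi_l=1$. To the rises in one period we attach independent variables $G_l\in\{0,1,\dots\}$ with $\Prob(G_l\ge n)=x^n$, and we define
\begin{equation}
X(h,g)=\min_{l\ \mathrm{rise}}\,(m_{l-1}-G_l).
\label{defX}
\end{equation}
If there is no rise, $m$ is constant and $X$ is defined to be that constant. For the TASEP, $X=\min_lm_l$. In all cases,
\begin{equation}
X(h+1,g)=X(h,g-1)=X(h,g)+1,\qquad 0\le m_a-X\le N+\sum_lG_l
\label{propX}
\end{equation}
for every index $a$. The last sum has at most $N$ terms.

Let $w(n)=1-x^n$ for $n\ge1$ and $w(n)=0$ for $n\le0$. By independence,
\begin{equation}
\Prob\big(X(h,g)\ge k\big)=\mathbf 1\{m_a\ge k\}\prod_{l\ \mathrm{rise}}w(m_l-k).
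\label{law}
\end{equation}
The choice of $a$ does not matter, because for non-constant $m$ the product already vanishes unless $\min_l m_l\ge k$.

\subsection{The action of a single bond}

Fix a bond $i$ and take $a=i-1$ in (\ref{law}). A jump across this bond, in $h$ or in $g$, changes only $m_i$. We may therefore assume $n=m_{i-1}-k\ge0$ and consider only the factor $\omega$ contributed by sites $i$ and $i+1$.

Suppose first that one of the pairs $\eta_i\eta_{i+1}$ and $\xi_i\xi_{i+1}$ is $00$ or $11$, and that the other is $10$ or $01$. If $\eta_i\eta_{i+1}=11$ or $\xi_i\xi_{i+1}=00$, there is no rise and $\omega=1$. If $\eta_i\eta_{i+1}=00$ or $\xi_i\xi_{i+1}=11$, there is one rise and $\omega=w(n+1)$. In each case the only possible jump leaves $\omega$ unchanged, so both $\cL_i$ acting on $h$ and $\tilde\cL_i$ acting on $g$ give zero. They also give zero if neither pair can jump.

In the remaining cases both pairs are $10$ or $01$. With rows labelled by $\eta_i\eta_{i+1}=10,01$ and columns by $\xi_i\xi_{i+1}=10,01$, we have
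\begin{equation}
\omega=\begin{pmatrix}1&1-x^n\\1-x^{n+1}&1\end{pmatrix},\qquad
\begin{pmatrix}-1&1\\x&-x\end{pmatrix}\omega
=\begin{pmatrix}-x^{n+1}&x^n\\x^{n+2}&-x^{n+1}\end{pmatrix}
=\omega\begin{pmatrix}-x&1\\x&-1\end{pmatrix}.
\label{omega}
\end{equation}
The product on the left is the action of $\cL_i$ on $h$, and the product on the right is the action of $\tilde\cL_i$ on $g$. The two actions thus agree for each bond separately. Multiplying by $p_i$ and summing, we obtain
\begin{equation}
\cL^{(h)}\,\Prob\big(X(h,g)\ge k\big)=\tilde\cL^{(g)}\,\Prob\big(X(h,g)\ge k\big)
\label{dual}
\end{equation}
for arbitrary rates. By linearity, the same relation holds for $\Prob(X=k)$, for $\mathbb EX$, and for $\mathbb E\,e^{\gamma X}$ with $\gamma\ge0$.

\subsection{Reversal of the drive}

For $\gamma\ge0$, let $H$ be the matrix $\mathbb E\,e^{\gamma X(h,g)}$ restricted to $h_0=g_0=0$. Its entries are positive. By (\ref{propX}), the duality reads $M(\gamma)H=H\tilde M(\gamma)^{T}$. Multiplying on the left and on the right by the positive Perron--Frobenius vectors shows that the two leading eigenvalues coincide. Analyticity extends this to negative $\gamma$, so that
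\begin{equation}
E(\gamma)=\tilde E(\gamma)\qquad\text{for all real }\gamma .
\label{reversal}
\end{equation}
Equivalently, $N$ and $L-N$ particles on the same disordered ring have the same long-time current statistics. This extends the symmetry of the mean current \cite{TB,GS,KP,sym} to all cumulants and to the large deviation function.

\section{Solution of the Poisson equation}
\label{sec:poisson}

Let $g^\xi$ be the height with occupation numbers $\xi$ and $g_0=0$. We define
\begin{equation}
\Phi(h)=\sum_\xi\tilde\pi(\xi)\,\mathbb EX(h,g^\xi).
\label{Phi}
\end{equation}
By (\ref{propX}), $\Phi$ has weight $1$ and
\begin{equation}
0\le h_0-\Phi(h)\le \frac N{1-x}.
\label{Phibound}
\end{equation}
By (\ref{dual}), $\cL\Phi(h)$ is the $\tilde\pi$-average of $\tilde\cL$ applied to the function $g\mapsto\mathbb EX(h,g)$. This function increases by one under $g\to g-1$. Equation (\ref{stat}) for the reversed process shows that the average equals $\tilde J=J$, whatever $h$ is. Therefore $\Phi$ solves (\ref{poisson}).

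\subsection{Increments of the solution}

Let $\eta$ read $10\alpha$ from site $i$. The increment $\mathbb EX(h^i,g)-\mathbb EX(h,g)$ is the sum over $k$ of the increments of (\ref{law}). It vanishes unless $\xi$ reads $01\beta$ or $10\beta$. According to (\ref{omega}), the factor $\omega$ changes by $x^n$ in the first case and by $-x^{n+1}$ in the second. The other rises are the sites $i+1+l$ with $\alpha_l=0$ and $\beta_l=1$. At such a site $m_{i+1+l}-k=n+s_l$, where $s_l=\sum_{u\le l}(\beta_u-\alpha_u)$. The increment is thus $K(\alpha,\beta)$ in the first case and $-xK(\alpha,\beta)$ in the second, with
\begin{equation}
K(\alpha,\beta)=\sum_{n\ge0}x^n\prod_{l:\ \alpha_l=0,\ \beta_l=1}w(n+s_l),
\qquad 0\le K\le\frac1{1-x}.
\label{K}
\end{equation}
Averaging over $\tilde\pi$, we find that a forward jump increases $\Phi$ by
\begin{equation}
\phi_i(\alpha)=\frac1{p_i}\sum_\beta K(\alpha,\beta)\,\tilde I_i(\beta).
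\label{grad}
\end{equation}
The kernel $K$ is a rational function of $x$ and does not involve the $p_i$. For the TASEP it equals $1$ if all the $s_l$ are non-negative, and $0$ otherwise.

\subsection{Bounds on the increments}

The currents (\ref{defI}) are non-negative. This is clear for $x=0$. For $x>0$ we use a monotonicity argument familiar from censoring inequalities \cite{PW}. The height process satisfies detailed balance with respect to $x^{-|h|}$, where $|h|=\sum_{i=1}^Lh_i$. Its transition probabilities therefore obey
\begin{equation}
\sum_{h'}P_t(h\to h')\,x^{|h'|}=x^{|h|}\sum_{h'}P_t(h'\to h)\ \xrightarrow[t\to\infty]{}\ \binom LN x^{|h|}\pi(\eta).
\end{equation}
The left side is non-increasing in $h$, because ordered heights driven by the same Poisson clocks remain ordered. Comparing $h$ with $h^i$ gives $x\pi_i(01\alpha)\le\pi_i(10\alpha)$. Exchanging particles and holes gives $\tilde I_i\ge0$.

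Next, let $\eta$ and $\xi$ read $10\alpha$ and $01\beta$ from site $i$. Then site $i+1$ is a rise, and $\Prob(G_{i+1}=n)=(1-x)x^n$. Comparison with (\ref{K}) shows that $(1-x)K(\alpha,\beta)$ is the probability that this rise is the only minimizer in (\ref{defX}). For given $h$ and $g$, these events are disjoint for different $i$. The other terms that contribute to $\phi_i$, namely $-xK$, are non-positive. With (\ref{K}) and (\ref{grad}), these two observations give
\begin{equation}
0\le p_i\,\phi_i(\alpha)\le\frac J{1-x},\qquad
\sum_{i:\ \eta_i\eta_{i+1}=10}\big[\Phi(h^i)-\Phi(h)\big]\le\frac1{1-x}\quad\text{for every }h .
\label{phibounds}
\end{equation}

\section{Exact formulae for the current and its fluctuations}
\label{sec:formulae}

\subsection{Response of the mean current}

Change $p_i$ into $p_i+\delta$, and apply (\ref{stat}) for the new process to the old function $\Phi$. The new current equals $J$ plus $\delta$ times the average of $\cL_i\Phi$ in the new stationary state. Letting $\delta\to0$, we obtain
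\begin{equation}
\frac{\partial J}{\partial p_i}=\frac1{p_i^2}\sum_{\alpha,\beta}I_i(\alpha)K(\alpha,\beta)\tilde I_i(\beta),
\qquad\text{hence}\qquad
0\le\frac{\partial(1/J)}{\partial(1/p_i)}\le\frac1{1-x}.
\end{equation}
The upper bound is attained for a single particle.

\subsection{Calculation of the diffusion constant}

A jump from $10\alpha$ to $01\alpha$ changes $\Phi$ by $\phi_i(\alpha)$, and the opposite jump changes it by $-\phi_i(\alpha)$. Inserting (\ref{grad}) into (\ref{DGamma}) gives our main result:
\begin{equation}
\boxed{\ D=\sum_{i=1}^Lp_i\sum_\alpha\big[\pi_i(10\alpha)+x\,\pi_i(01\alpha)\big]
\Big(\sum_\beta K(\alpha,\beta)\big[\tilde\pi_i(01\beta)-x\,\tilde\pi_i(10\beta)\big]\Big)^2\ }
\label{main}
\end{equation}
It holds for all $1\le N\le L-1$, all $0\le x<1$ and all positive $p_1,\dots,p_L$, with $K$ given by (\ref{K}). Once the square is expanded, $D$ is an average over three independent stationary configurations, one of the process and two of the reversed process.

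We can bound this average without knowing $\pi$. The first bracket in (\ref{main}) is at most $2\pi_i(10\alpha)$. We apply the first inequality of (\ref{phibounds}) to one factor $\phi_i$ and the second inequality to the other. This yields
\begin{equation}
\frac DJ\le\frac2{(1-x)^2}
\end{equation}
for every size, every filling and every choice of rates.

\subsection{Special cases}

For one particle, $K=1/(1-x)$, and the increments (\ref{grad}) add up to $1$ around the ring. They are therefore equal to
\begin{equation}
\theta_i=\frac1{Sp_i},\qquad\text{where}\quad S=\sum_{i=1}^L\frac1{p_i}.
\end{equation}
The particle occupies site $i$ with probability $\frac{1-x}{1-x^L}\sum_{k=0}^{L-1}x^k\theta_{i+k}$. The one-particle current and diffusion constant are thus
\begin{equation}
J_1=\frac{1-x}S,\qquad
D_1=\frac{1-x}S\sum_{i,j=1}^L\theta_i\theta_j\,\frac{x^{|i-j|}+x^{L-|i-j|}}{1-x^L}.
\label{one}
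\end{equation}
This is the uniform-ratio case of the problem solved in \cite{D83}.

For equal rates, $\pi$ and $\tilde\pi$ are uniform, and (\ref{main}) writes (\ref{hom}) as a sum of squares. As a check, take $L=4$, $N=2$ and $p=1$. Then
\begin{equation}
K(10,10)=K(01,01)=\frac1{1-x},\qquad K(10,01)=\frac x{1-x^2},\qquad K(01,10)=\frac1{1-x^2},
\end{equation}
and both formulae give $D=(5+8x+5x^2)/[54(1+x)]$.

The same ring with $x=0$ and alternating rates $p,p',p,p'$ provides a check with unequal bonds. Each of the two words carries half of the current, so (\ref{main}) gives $D=\frac54J^3(p^{-2}+p'^{-2})$. On the other hand, the returns to $1010$ form a renewal process, whose period is a sum of exponential times with rates $2p,p,2p',p'$. Renewal theory gives $D$ as $J^3$ times the variance of the period, which is the same value.

\section{Closed formulae for dilute rings}
\label{sec:dilute}

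We now assume $\kappa^{-1}\le p_i\le\kappa$ for some fixed $\kappa$. The rates need not be random, slowly varying or close to each other. From here on, $C$, $c_0$ and the constants implied by $O(\cdot)$ depend only on $x$ and $\kappa$, unless stated otherwise.

We label the particles so that $r_j<r_{j+1}$, $r_{j+N}=r_j+L$ and $h_i=-\max\{j:r_j\le i\}$. The shift $h\to h+1$ replaces each $r_j$ by $r_{j+1}$. We introduce the coordinate $y(i)$ defined by $y(0)=0$ and $y(i+1)-y(i)=\theta_i$. The positions $y_j=y(r_j)$ then lie in the domain
\begin{equation}
y_1\le y_2\le\dots\le y_N\le y_{N+1}=y_1+1 .
\label{domain}
\end{equation}
We write $\partial_j=\partial/\partial y_j$ and $\partial_{N+1}=\partial_1$.

In this coordinate a free particle has the constant drift $J_1$. When particles $j$ and $j+1$ are neighbours, the two blocked jumps remove $S^{-1}(\partial_j-x\partial_{j+1})$ from the generator at leading order. Neither term depends on the position. The disorder remains only in the second-order terms, where the rapid rotation around the ring averages it to $D_1$. This suggests a comparison with Brownian particles with asymmetric collisions \cite{SS}, the asymmetry being still $x$.

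To make the comparison precise, we define
\begin{equation}
F_N=\frac{2(1-x)}{1+x}\sum_{k=1}^Nk^2\,\frac{1+x^k}{1-x^k}\,\frac{N!^2}{(N+k)!\,(N-k)!},
\label{FN}
\end{equation}
so that $F_1=1$. For $N\ge2$, Appendix~\ref{app:poly} uses the duality to construct polynomials $U$ and $V$ on the domain (\ref{domain}), of weights $1$ and $0$, such that
\begin{gather}
\sum_j\partial_jU=N,\qquad\sum_j\partial_jV=0,\label{transl}\\
\frac12\sum_j\partial_j^2U=-\frac{1-x}{1+x}N(N-1),\qquad
\sum_j\Big[(\partial_jU)^2+\frac12\partial_j^2V\Big]=F_N,\label{pde}\\
(\partial_j-x\partial_{j+1})U=(\partial_j-x\partial_{j+1})V=0\qquad\text{when }y_j=y_{j+1},\label{bc}\\
|U-Ny_1|\le CN,\qquad|\partial^nU|\le CN^{n+1},\qquad|\partial^nV|\le CN^{n+2}\qquad(1\le n\le4).\label{der}
\end{gather}
Here $\partial^n$ stands for any partial derivative of order $n$. Appendix~\ref{app:est} shows that $U$ approximates the exact solution (\ref{Phi}). It follows that there is a $c_0>0$ such that, whenever $N^5\le c_0L$,
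\begin{gather}
\Big|J-NJ_1+\frac{1-x}{1+x}N(N-1)D_1\Big|\le\frac{CN^7}{L^3},\label{diluteJ}\\
\Big|\sqrt D-\sqrt{F_ND_1}\Big|\le\frac{CN^4}{L^{3/2}}.\label{diluteD}
\end{gather}

The identity $\sum_{k\ge1}k^2\binom{2N}{N+k}=N4^{N-1}$ and Stirling's formula give
\begin{equation}
F_N=\frac{1-x}{1+x}\,\frac{N\,4^N}{2\binom{2N}N}+O(1)\sim\frac{\sqrt\pi}2\,\frac{1-x}{1+x}\,N^{3/2}\qquad(N\to\infty).
\end{equation}
Since $D_1$ is of order $L^{-2}$, the relative error in (\ref{diluteD}) is $O(N^{13/4}L^{-1/2})$. Thus
\begin{equation}
\frac D{F_ND_1}\longrightarrow1\qquad\text{as }L\to\infty\text{ with }N=o(L^{2/13}),
\end{equation}
uniformly in the rates. The disorder enters only through the one-particle constant (\ref{one}), and the interaction only through the factor (\ref{FN}).

As an example, let the $1/p_i$ be independent and identically distributed in $[\kappa^{-1},\kappa]$, with mean $\mu$ and variance $\sigma^2$. By the law of large numbers, $L^2D_1\to[(1+x)\mu^2+(1-x)\sigma^2]/\mu^3$. For almost every sample, as $N\to\infty$ with $N=o(L^{2/13})$,
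\begin{equation}
\Delta\sim\frac{\sqrt\pi}2\,\frac{1-x}\mu\Big(1+\frac{1-x}{1+x}\,\frac{\sigma^2}{\mu^2}\Big)N^{3/2}.
\end{equation}
The KPZ exponent of the homogeneous ring survives in this regime, and the bracket gives the enhancement of the amplitude by the disorder.

\section{Conclusion}

The exact calculation of the diffusion constant of the ASEP does not require equal bonds. Because the duality holds for each bond separately, the Poisson equation is solved by (\ref{Phi}) for all rates, and $D$ is given by the stationary average (\ref{main}). The same duality proves the reversal symmetry (\ref{reversal}) and leads to closed formulae for dilute rings.

These results have three limitations. At positive density the stationary state of an inhomogeneous ring is not known explicitly, so (\ref{main}) is an exact reduction to that state and not a closed form. For cumulants beyond the second we obtain only the symmetry (\ref{reversal}). Finally, the exponent $2/13$ comes from crude bounds on derivatives. We expect $D\sim F_ND_1$ whenever $N/L\to0$, but we have not proved this.

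\appendix

\section{Construction of the polynomials $U$ and $V$}
\label{app:poly}

\subsection{Identities on the homogeneous ring}

Consider $N$ particles on a ring of $\ell$ sites with $p_i=1$. Its current $J_{\rm h}$ and diffusion constant $D_{\rm h}$ are given by (\ref{hom}). We define a random step from a height $h$ as follows: draw a uniform configuration, take any height $g$ for it, and move to $g+X(h,g)$. The transition operator of this step is
\begin{equation}
Tf(h)=\binom\ell N^{-1}\sum_g\Prob\big(X(h,g)=0\big)f(g),
\end{equation}
where the sum now runs over all heights. The sum converges absolutely when $f$ has polynomial growth.

A ring has as many pairs $10$ as pairs $01$. For equal rates, $\cL$ is therefore the transpose of $\tilde\cL$, and (\ref{dual}) gives $\cL T=T\cL$. Commuting transfer operators of this kind were used in \cite{Laz}. Moreover, $T$ commutes with the shift $h\to h+1$, and it sends a function of weight $0$ to its uniform average.

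The function $A=\sum_{j=1}^Nr_j/\ell$ has weight $1$, and $v=\cL A$ has weight $0$ and mean $J_{\rm h}$. Let
\begin{equation}
U_\ell=T^2A,\qquad V_\ell=T^2(A^2)-U_\ell^2
\end{equation}
be the mean and variance of $A$ after two steps. They have weights $1$ and $0$, and $\cL U_\ell=T^2v=J_{\rm h}$.

The function $T(Av)-J_{\rm h}TA$ has weight $0$, so $T^2(Av)-J_{\rm h}U_\ell$ is constant. We also have $\cL(A^2)=2Av+\Gamma A$ and $\cL(U_\ell^2)=2J_{\rm h}U_\ell+\Gamma U_\ell$. It follows that $\Gamma U_\ell+\cL V_\ell$ is constant. Its value is fixed by (\ref{stat}) and (\ref{DGamma}):
\begin{equation}
\cL U_\ell=J_{\rm h},\qquad\Gamma U_\ell+\cL V_\ell=D_{\rm h}.
\label{latt}
\end{equation}

\subsection{The limit $\ell\to\infty$}

In this subsection $N$ is fixed and error terms may depend on it. Put $y_j=r_j/\ell$. Represent the sites drawn in the two steps, divided by $\ell$, by points $z_1,\dots,z_N$ and $z_{N+1},\dots,z_{2N}$ of $[y_1,y_1+1)$. Let $g$ and $g'$ be the corresponding heights that vanish at $r_1-1$, as $h$ does. After two steps, $A$ takes the value
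\begin{equation}
\sum_{a=N+1}^{2N}z_a+Z,\qquad Z=X(h,g)+X(g,g'),
\label{Aafter}
\end{equation}
where the two terms of $Z$ use independent geometric variables. Given the points, the law of $Z$ depends only on the relative order of the $y_j$ and the $z_a$, ties included. By (\ref{propX}), its second moment is at most $CN^2$.

For each relative order, summation over the allowed sites turns a polynomial into a polynomial. Hence $U_\ell$ and $V_\ell$ are polynomials in $y$ of degree at most $4N+4$, and this representation includes the configurations with neighbouring particles. Let $\ell\to\infty$ while $y$ tends to an interior point of (\ref{domain}). Ties become negligible, and $U_\ell$ and $V_\ell$ tend to the mean $U$ and variance $V$ of (\ref{Aafter}) for $2N$ independent uniform points. Since the degrees are bounded, interpolation on a grid of interior points shows that the coefficients converge. In particular, $U$ and $V$ are polynomials of weights $1$ and $0$.

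Translation invariance gives (\ref{transl}) for $U_\ell$ and $V_\ell$, and hence for $U$ and $V$. At a configuration without neighbouring particles, Taylor's formula gives, for $f=U_\ell$ or $V_\ell$,
\begin{equation}
\cL f=\frac{1-x}\ell\sum_j\partial_jf+\frac{1+x}{2\ell^2}\sum_j\partial_j^2f+O(\ell^{-3}),\qquad
\Gamma f=\frac{1+x}{\ell^2}\sum_j(\partial_jf)^2+O(\ell^{-3}).
\end{equation}
Equation (\ref{hom}) gives
\begin{equation}
J_{\rm h}=(1-x)\Big[\frac N\ell-\frac{N(N-1)}{\ell^2}\Big]+O(\ell^{-3}),\qquad \ell^2D_{\rm h}\to(1+x)F_N .
\end{equation}
The terms of order $\ell^{-2}$ in (\ref{latt}) now yield (\ref{pde}). If particles $j$ and $j+1$ are the only neighbours, the blocked jumps add $-\ell^{-1}(\partial_j-x\partial_{j+1})f+O(\ell^{-2})$ to $\cL f$. The terms of order $\ell^{-1}$ in (\ref{latt}) then yield (\ref{bc}). All these relations extend to the closed domain by continuity.

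\subsection{Bounds on the derivatives}

Let $u_j=y_{j+1}-y_j$. A uniform point falls in gap $j$ with probability $u_j$, and it then equals $y_j+tu_j$ with $t$ uniform in $[0,1]$. The relative order is determined by the gaps $j_1,\dots,j_{2N}$ and the variables $t$. Subtract $Ny_1$ from (\ref{Aafter}). The moment of order $k=1,2$ of the result has the form
\begin{equation}
\sum_{j_1,\dots,j_{2N}}u_{j_1}\cdots u_{j_{2N}}\,R_{j_1\dots j_{2N}}(y),
\end{equation}
where each $R$ is a polynomial of degree at most $k$. On the domain (\ref{domain}), $R$ and its derivatives are bounded by $CN^k$. Since $u_j\ge0$, $\sum_ju_j=1$ and $\sum_j|\partial_iu_j|\le2$, we have
\begin{equation}
\sum_{j_1,\dots,j_{2N}}\big|\partial^n(u_{j_1}\cdots u_{j_{2N}})\big|\le(4N)^n .
\end{equation}
By Leibniz's rule, the derivatives of order $n\le4$ of the $k$-th moment are bounded by $CN^{k+n}$. This proves (\ref{der}).

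\section{Derivation of equations (\ref{diluteJ}) and (\ref{diluteD})}
\label{app:est}

We return to the disordered ring, with $N\ge2$, and evaluate $U$ and $V$ at $y_j=y(r_j)$. Let $\nu$ be the number of $j\in\{1,\dots,N\}$ with $r_{j+1}=r_j+1$, and set
\begin{equation}
a(i)=\frac{\theta_i+x\theta_{i-1}}S,\qquad \varepsilon=\frac{N^4}{L^3}+\frac{N^2}{L^2}\,\nu .
\end{equation}
Both $\theta_i$ and $1/S$ are of order $1/L$.

\subsection{Action of the generator}

The generator equals that of $N$ independent particles minus the terms of the $2\nu$ blocked jumps. A blocked jump would lead to the boundary of (\ref{domain}), where our polynomials are still defined. For independent particles, particle $j$ contributes
\begin{equation}
J_1\partial_jf+\tfrac12a(r_j)\,\partial_j^2f+O\big(L^{-3}\sup|\partial^3f|\big).
\end{equation}
The two blocked jumps of a pair $j,j+1$ contribute $S^{-1}(\partial_j-x\partial_{j+1})f+O(L^{-2}\sup|\partial^2f|)$. Such a configuration lies within $O(1/L)$ of the face $y_j=y_{j+1}$. For $f=U$ or $V$, this whole contribution is therefore $O(L^{-2}\sup|\partial^2f|)$ by (\ref{bc}). We expand the squared increments in $\Gamma U$ in the same way and use (\ref{transl}) and (\ref{der}). The result is
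\begin{align}
\cL U&=NJ_1+\frac12\sum_ja(r_j)\,\partial_j^2U+O(N\varepsilon),\label{B1}\\
\Gamma U+\cL V&=\sum_ja(r_j)\Big[(\partial_jU)^2+\frac12\partial_j^2V\Big]+O(N^2\varepsilon).\label{B2}
\end{align}

\subsection{Averaging of the disorder}

For one particle, $y$ solves (\ref{poisson}) and $\Gamma y=a$, so $D_1$ is the stationary mean of $a$. Consequently there is a periodic function $\chi$, with $\chi(0)=0$, that the one-particle generator sends to $D_1-a$. In terms of $b_i=p_i[\chi(i+1)-\chi(i)]$, this reads $b_i-xb_{i-1}=D_1-a(i)=O(L^{-2})$. Since $x<1$, we conclude that
\begin{equation}
|\chi(i+1)-\chi(i)|\le CL^{-2},\qquad|\chi(i)|\le CL^{-1}.
\end{equation}

Let $f_1,\dots,f_N$ be polynomials with $\sum_j\partial_jf_k=0$ and $|\partial^nf_k|\le BN^n$ for $n=0,1,2$. Put $W=\sum_k\chi(r_k)f_k(y)$. A single jump, allowed or blocked, changes $W$ by $O(BN^2L^{-2})$, so the blocked jumps contribute $O(BN^2L^{-2}\nu)$ to $\cL W$.

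The generator of independent particles acts on $W$ in three ways. Its action on $\chi$ gives $\sum_k[D_1-a(r_k)]f_k$. The products of the increments of $\chi$ and $f_k$ give $O(BN^2L^{-3})$. In its action on $f_k$ the first-order terms cancel, and the second-order terms give $O(BN^4L^{-3})$. Hence
\begin{equation}
\cL W=\sum_k\big[D_1-a(r_k)\big]f_k+O(B\varepsilon).
\label{B3}
\end{equation}

We use this twice. The function $W_1$ is built from $f_k=\frac12\partial_k^2U$, with $B=CN^3$. The function $W_2$ is built from $f_k=(\partial_kU)^2+\frac12\partial_k^2V$, with $B=CN^4$. Both have weight $0$, because the shift permutes their terms cyclically. Adding (\ref{B3}) to (\ref{B1}) and (\ref{B2}), and using (\ref{pde}), we obtain
\begin{align}
\cL(U+W_1)&=NJ_1-\frac{1-x}{1+x}N(N-1)D_1+O(N^3\varepsilon),\label{B4}\\
\Gamma U+\cL(V+W_2)&=F_ND_1+O(N^4\varepsilon).\label{B5}
\end{align}

\subsection{Stationary averages}

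We have exactly $\cL\sum_jy_j=J_1(N-\nu)$, so that $J=J_1(N-\langle\nu\rangle)$. By (\ref{stat}), the average of the left side of (\ref{B4}) also equals $J$. Comparing the two expressions gives
\begin{equation}
J_1\langle\nu\rangle\le C\Big(\frac{N^2}{L^2}+\frac{N^7}{L^3}+\frac{N^5}{L^2}\langle\nu\rangle\Big).
\end{equation}
If $N^5\le c_0L$ with $c_0$ small enough, the last term can be absorbed into the left side. Then $\langle\nu\rangle\le CN^2/L$ and $\langle\varepsilon\rangle\le CN^4/L^3$. The average of (\ref{B4}) is now (\ref{diluteJ}), and the average of (\ref{B5}) gives
\begin{equation}
\big|\langle\Gamma U\rangle-F_ND_1\big|\le CN^8L^{-3}.
\label{B6}
\end{equation}

It remains to compare $U$ with the exact solution $\Phi$. The function $\psi=\Phi-U-W_1$ has weight $0$, so we may bound it on heights with $h_0=0$, for which $0<y_1\le1$. Equations (\ref{Phibound}) and (\ref{der}), together with $|W_1|\le CN^4/L$, give $|\psi|\le CN$. Equations (\ref{poisson}), (\ref{B4}) and (\ref{diluteJ}) give $\langle|\cL\psi|\rangle\le CN^7L^{-3}$. By (\ref{stat}),
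\begin{equation}
\langle\Gamma\psi\rangle=-2\langle\psi\,\cL\psi\rangle\le CN^8L^{-3}.
\end{equation}
Furthermore, $\Gamma W_1\le CN(N^5L^{-2})^2\le CN^8L^{-3}$. Since $f\mapsto\langle\Gamma f\rangle^{1/2}$ is a seminorm, (\ref{DGamma}) implies
\begin{equation}
\big|\sqrt D-\langle\Gamma U\rangle^{1/2}\big|\le CN^4L^{-3/2}.
\end{equation}
Combining this with (\ref{B6}) proves (\ref{diluteD}).

\end{document}
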